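# The exact minimax error of finite-memory adversarial hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Managoli and Prabhakaran showed that the minimax error of an $S$-state randomized machine in adversarial hypothesis testing lies between $1/(1+\sqrt{\gamma^{S-1}})$ and $1/(1+\sqrt{C\gamma^{S-2}})$. These bounds can differ by an arbitrarily large factor. We prove that the upper bound is the exact value for every $S\ge2$. We also prove that the lower bound is the exact value when the adversary sees the samples but not the state. In both models we determine the whole region of achievable error pairs, on arbitrary sample spaces. Finally, suppose the adversary sees the machine's coins finitely many steps in advance. On a $k$-letter alphabet, this reduces the error exponent by a factor of at most $k-1$, and that factor is best possible.

## 1. Model and previous results

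Let $\mathcal P_0,\mathcal P_1$ be nonempty convex sets of probability measures on a measurable space $\mathcal X$. Throughout, $p$ ranges over $\mathcal P_0$, $q$ ranges over $\mathcal P_1$, and $pf=\int f\,dp$. The **finite case** means that $\mathcal X$ is finite and both sets are closed.

A machine has state set $[S]=\{1,\dots,S\}$, an initial state $R_0$, a time-invariant transition kernel $\pi(t\mid s,x)$, and a decision rule $\hat H:[S]\to\{0,1\}$. Under hypothesis $h$, at step $n$, an adversary chooses a law $p_n\in\mathcal P_h$. A sample $X_n\sim p_n$ is drawn, and the machine moves to $R_n\sim\pi(\cdot\mid R_{n-1},X_n)$. We consider two kinds of measurable strategies.

- **Visible state.** The law $p_n$ may depend on $X_1,\dots,X_{n-1}$ and $R_0,\dots,R_{n-1}$. This is the model of [1].
- **Hidden state.** The law $p_n$ may depend only on $X_1,\dots,X_{n-1}$. This is model (iv) of [1, Section VIII].

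The errors of a machine are
$$e_h=\sup_{\text{adversaries}}\ \limsup_{n\to\infty}\frac1n\sum_{i=1}^n\mathbb P_h[\hat H(R_i)\ne h],\qquad h=0,1.$$
Let $\mathrm{err}_{\rm vis}(S)$ and $\mathrm{err}_{\rm hid}(S)$ be the infima of $\max(e_0,e_1)$ over $S$-state machines in the two models. The first is called $P_e^*(S)$ in [1]. Let $\mathcal E_{\rm vis}(S)$ and $\mathcal E_{\rm hid}(S)$ be the closures of the sets of $(\alpha,\beta)\in[0,1]^2$ for which some $S$-state machine has $e_0\le\alpha$ and $e_1\le\beta$.

Let $\mathcal B$ be the set of measurable functions $f$ with $0<\inf f\le\sup f<\infty$. Define the following constants in $[1,\infty]$:
$$C_+=\sup_{f\in\mathcal B}\inf_{p,q}\frac{qf}{pf},\qquad C_-=\sup_{g\in\mathcal B}\inf_{p,q}\frac{pg}{qg},\qquad C=C_+C_-,$$
$$\gamma=\sup_{f,g\in\mathcal B}\inf_{p,q}\frac{qf\cdot pg}{pf\cdot qg}.$$
In the finite case, $C$ and $\gamma$ are the constants of [1]. The functions there may vanish, but adding a constant that tends to zero shows that the suprema agree.

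**Previous results.** Hellman and Cover [2] solved the problem when both sets are singletons. For general sets, the best result known to us is the main theorem of Managoli and Prabhakaran [1]. It states that, in the finite case and for $S\ge2$,
$$\frac1{1+\sqrt{\gamma^{S-1}}}\ \le\ \mathrm{err}_{\rm hid}(S)\ \le\ \mathrm{err}_{\rm vis}(S)\ \le\ \frac1{1+\sqrt{C\gamma^{S-2}}}.\tag{1}$$
They show that the last inequality is an equality for $S=2$, and that $C=\gamma$ when a weak least favourable pair exists. They leave open the exact value for $S\ge3$ when $C<\gamma$. They also ask whether hiding the state helps, and what happens when the machine's coins are revealed in advance.

## 2. New results

For $1\le K<\infty$, put
$$\mathcal R(K)=\{(\alpha,\beta)\in[0,1]^2:(1-\alpha)(1-\beta)\le K\alpha\beta\},$$
and put $\mathcal R(\infty)=[0,1]^2$. This set is closed, and increasing a coordinate preserves membership. The minimum of $\max(\alpha,\beta)$ on it is $1/(1+\sqrt K)$. We use the convention $\gamma^0=1$, even if $\gamma=\infty$.

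**Theorem 1 (visible state).** For every $S\ge2$, we have $\mathcal E_{\rm vis}(S)=\mathcal R(C\gamma^{S-2})$. In particular,
$$\mathrm{err}_{\rm vis}(S)=\frac1{1+\sqrt{C\gamma^{S-2}}}.$$

**Theorem 2 (hidden state).** For every $S\ge2$, we have $\mathcal E_{\rm hid}(S)=\mathcal R(\gamma^{S-1})$. In particular,
$$\mathrm{err}_{\rm hid}(S)=\frac1{1+\sqrt{\gamma^{S-1}}}.$$

The main advances over (1) are the converse in Theorem 1 and the achievability in Theorem 2. We prove both directions of both theorems, because we also treat general sample spaces and the whole error region. The proofs show that the theorems also hold for the instantaneous error $\limsup_n\mathbb P_h[\hat H(R_n)\ne h]$.

For the third result, write the machine as $R_n=T(R_{n-1},X_n,\omega_n)$ with i.i.d. coins $\omega_n$. An adversary with **look-ahead** $N\in\{1,2,\dots,\infty\}$ sees the past samples, the past states and $\omega_1,\dots,\omega_{n+N-1}$ when it chooses $p_n$. Given the past and all the coins, $X_n$ has law $p_n$.

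Let $\mathrm{err}_N(S)$ be the minimax error in this model. Let $\underline\Gamma_N$ and $\overline\Gamma_N$ be the lower and upper limits of $-S^{-1}\log\mathrm{err}_N(S)$. With private coins the exponent is $\Gamma=\frac12\log\gamma$.

**Theorem 3 (public coins).** Consider the finite case with $|\mathcal X|=k\ge2$.

(a) For every finite $N$ and every $S\ge2$,
$$\mathrm{err}_N\big((k-1)S+2\big)\le\frac1{1+\sqrt{\gamma^{S-2}}}.$$
Consequently, $\Gamma/(k-1)\le\underline\Gamma_N\le\overline\Gamma_N\le\Gamma$.

(b) For every $\xi>0$, there are polytopes $\mathcal P_0,\mathcal P_1$ with $0<\Gamma<\infty$ such that
$$\overline\Gamma_N\le\Big(\frac1{k-1}+\xi\Big)\Gamma\qquad\text{for all }1\le N\le\infty.$$

**Idea of the converses.** Hellman and Cover sort the states by their stationary likelihood ratios and compare probability flows across cuts. We let the adversary's move depend on the rank of the current state in this order. The order itself depends on the adversary's strategy, and a fixed-point theorem resolves the circularity.

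We use three standard facts.

- **Kakutani's theorem** [3]. A correspondence from a nonempty compact convex subset of $\mathbb R^d$ to itself, with closed graph and nonempty convex values, has a fixed point.
- A discounted Markov decision process with finitely many states and actions has a deterministic stationary policy that is optimal among all policies [4; 5, Chapter 6].
- For a finite stochastic matrix $P$, the limits $\lim_n\frac1n\sum_{i=1}^nP^i$ and $\lim_{\varepsilon\downarrow0}\varepsilon\sum_{i\ge0}(1-\varepsilon)^iP^i$ exist and are equal [5, Appendix A].

## 3. Two lemmas

Part (b) of the first lemma is equivalent to the minimax identity of [1, Lemma 2]. We include a short proof.

**Lemma 4.** In the finite case, the following hold, with vector inequalities read coordinatewise.

(a) If $C_+<\infty$, some pair $(p^+,q^+)$ satisfies $q^+\le C_+p^+$. If $C_-<\infty$, some pair $(p^-,q^-)$ satisfies $p^-\le C_-q^-$.

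(b) If $\gamma<\infty$, there are a pair $(p^\circ,q^\circ)$ and numbers $a\ge C_+$ and $b\ge C_-$ such that
$$q^\circ\le ap^\circ,\qquad p^\circ\le bq^\circ,\qquad ab=\gamma.$$

*Proof.* If a compact convex set misses the nonpositive orthant, then some strictly positive vector has positive inner product with all of its points. To see this, separate the two sets strictly by a nonnegative vector and perturb that vector.

For (a), apply this to the set $\{q-C_+p\}$. By compactness, a positive $f$ with $qf>C_+pf$ for all $p,q$ would contradict the definition of $C_+$. So the set meets the nonpositive orthant. The argument for $C_-$ is symmetric.

For (b), apply it to the compact convex set
$$\big\{\big((1-\theta)q-\gamma\theta p,\ \ \theta p-(1-\theta)q\big):\theta\in[0,1],\ p\in\mathcal P_0,\ q\in\mathcal P_1\big\}.$$
Suppose a positive vector $(f,g)$ has positive inner product with all these points. Taking $\theta=1$ gives $pg>\gamma\,pf$ for all $p$. Taking $\theta=0$ gives $qf>qg$ for all $q$. By compactness, this contradicts the definition of $\gamma$.

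Hence $\theta p^\circ\le(1-\theta)q^\circ\le\gamma\theta p^\circ$ for some $\theta,p^\circ,q^\circ$, and necessarily $0<\theta<1$. Put $a=\gamma\theta/(1-\theta)$ and $b=(1-\theta)/\theta$. Since $q^\circ f\le a\,p^\circ f$ for all $f\in\mathcal B$, we have $C_+\le a$. Likewise $C_-\le b$. ∎

A **ranking** is a bijection $\sigma:[S]\to[S]$. For $1\le j<S$, put
$$D_j^\sigma=\{s:\sigma(s)\le j\},\qquad U_j^\sigma=\{s:\sigma(s)>j\}.$$
For a matrix $P$, write $P(s,E)=\sum_{t\in E}P(s,t)$.

**Lemma 5 (ranking lemma).** Let $P^\sigma,Q^\sigma$ be stochastic matrices on $[S]$, one pair for each ranking $\sigma$. Let $c_{ij}\ge1$ for $i\in[S]$ and $1\le j<S$. Assume that for all $\sigma,s,j$, with $i=\sigma(s)$,
$$\begin{aligned}Q^\sigma(s,U_j^\sigma)&\le c_{ij}P^\sigma(s,U_j^\sigma)&&\text{if }i\le j,\\ P^\sigma(s,D_j^\sigma)&\le c_{ij}Q^\sigma(s,D_j^\sigma)&&\text{if }i>j.\end{aligned}\tag{2}$$
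Let $K<\infty$ be such that $L_S\le KL_1$ for every sequence $0<L_1\le\dots\le L_S$ satisfying
$$\min_{i>j}\frac{L_i}{c_{ij}}\ \le\ \max_{i\le j}c_{ij}L_i\qquad(1\le j<S).\tag{3}$$
Fix an initial state $s_0$ and a partition $[S]=E_0\sqcup E_1$. Then there are stochastic matrices $P,Q$ with the following properties.

1. For each $s$, row $s$ of $P$ is row $s$ of some $P^\sigma$, and row $s$ of $Q$ is row $s$ of some $Q^\sigma$.
2. The limits $\alpha=\lim_n\frac1n\sum_{i=1}^nP^i(s_0,E_1)$ and $\beta=\lim_n\frac1n\sum_{i=1}^nQ^i(s_0,E_0)$ satisfy $(\alpha,\beta)\in\mathcal R(K)$.

*Proof.* **Step 1: a self-consistent ranking.** Fix $\varepsilon\in(0,1)$. Let $\nu$ be the mixture of the point mass at $s_0$, with weight $1-\varepsilon$, and the uniform law on $[S]$. Put
$$\tilde P^\sigma(s,t)=(1-\varepsilon)P^\sigma(s,t)+\varepsilon\nu(t),$$
and define $\tilde Q^\sigma$ in the same way. These matrices have positive entries. They still satisfy (2), because $c_{ij}\ge1$.

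For a probability vector $\lambda$ on the rankings, let $\mu_0$ and $\mu_1$ be the stationary laws of $\sum_\sigma\lambda_\sigma\tilde P^\sigma$ and $\sum_\sigma\lambda_\sigma\tilde Q^\sigma$. Explicitly,
$$\mu_0=\varepsilon\sum_{n\ge0}(1-\varepsilon)^n\,\nu\Big(\sum_\sigma\lambda_\sigma P^\sigma\Big)^n,\tag{4}$$
and similarly for $\mu_1$. Both laws are positive and continuous in $\lambda$. So is the likelihood ratio $L^\lambda(s)=\mu_1(s)/\mu_0(s)$.

Say that $\sigma$ *sorts* a function $L$ if $\sigma(s)<\sigma(t)$ implies $L(s)\le L(t)$. Let $\Phi(\lambda)$ be the set of probability vectors supported on rankings that sort $L^\lambda$. This set is nonempty and convex.

The graph of $\Phi$ is closed. Indeed, suppose $\lambda^n\to\lambda$ and $\kappa^n\to\kappa$ with $\kappa^n\in\Phi(\lambda^n)$. If $\kappa_\sigma>0$, then $\sigma$ sorts $L^{\lambda^n}$ for all large $n$, and so it sorts $L^\lambda$.

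By Kakutani's theorem there is $\lambda\in\Phi(\lambda)$. Fix it, and let $L_1\le\dots\le L_S$ be the values of $L^\lambda$, listed with multiplicity. Then
$$\mu_1(s)=L_{\sigma(s)}\,\mu_0(s)\qquad\text{for all }s\text{, whenever }\lambda_\sigma>0.\tag{5}$$

**Step 2: the sorted values satisfy (3).** If $L_j=L_{j+1}$, then (3) holds at $j$ because $c_{ij}\ge1$.

Suppose $L_j<L_{j+1}$. Then every $\sigma$ with $\lambda_\sigma>0$ gives the same cut $D=D_j^\sigma$, $U=U_j^\sigma$. In a stationary chain, the flows across a cut in the two directions are equal:
$$F_0:=\sum_\sigma\lambda_\sigma\sum_{s\in D}\mu_0(s)\tilde P^\sigma(s,U)=\sum_\sigma\lambda_\sigma\sum_{s\in U}\mu_0(s)\tilde P^\sigma(s,D)>0.$$
Define $F_1$ in the same way from $\mu_1$ and $\tilde Q^\sigma$. Comparing the upward flows term by term, using (2) and (5), gives
$$F_1\le F_0\max_{i\le j}c_{ij}L_i.$$
Comparing the downward flows gives
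$$F_1\ge F_0\min_{i>j}L_i/c_{ij}.$$
This proves (3), and therefore $L_S\le KL_1$.

Since $\mu_1(E_1)\le L_S\,\mu_0(E_1)$ and $\mu_0(E_0)\le\mu_1(E_0)/L_1$, we obtain
$$\big(\mu_0(E_1),\mu_1(E_0)\big)\in\mathcal R(K).\tag{6}$$

**Step 3: removing $\varepsilon$.** Consider the finite decision process whose actions are the rankings. Action $\sigma$ in state $s$ has transition law $P^\sigma(s,\cdot)$. The reward in state $s$ is $\varepsilon\mathbf 1_{E_1}(s)$, and the discount factor is $1-\varepsilon$. Let $v_0(\varepsilon)$ be the optimal value from $s_0$.

One available policy draws $\sigma\sim\lambda$ afresh at every step. So (4) gives $\mu_0(E_1)\le v_0(\varepsilon)+\varepsilon$. In the same way, $\mu_1(E_0)\le v_1(\varepsilon)+\varepsilon$, where $v_1$ is defined from $Q^\sigma$ and $E_0$.

There are only finitely many deterministic stationary policies. Choose a sequence $\varepsilon\to0$ along which one such policy is optimal in each of the two processes and the pair in (6) converges. Let $P$ and $Q$ be the transition matrices of these two policies. They satisfy property 1.

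Along the sequence, $v_0(\varepsilon)\to\alpha$ and $v_1(\varepsilon)\to\beta$. Thus $(\alpha,\beta)$ dominates a point of $\mathcal R(K)$, and so belongs to $\mathcal R(K)$. ∎

The lemma makes no irreducibility assumption.

## 4. The converses in Theorems 1 and 2

Fix a machine, and put $s_0=R_0$ and $E_h=\hat H^{-1}(h)$. We may assume that the constant in the theorem, $C\gamma^{S-2}$ or $\gamma^{S-1}$, is finite.

**Reduction to a finite alphabet.** Let $\mathcal Y$ be the finite set of maps $y:[S]\to[S]$. Define a channel from $\mathcal X$ to $\mathcal Y$ by
$$W(y\mid x)=\prod_s\pi(y(s)\mid s,x).$$
For a law $r$ on $\mathcal Y$, put $T_r(s,t)=r\{y:y(s)=t\}$. When the sample has law $p$, the machine's transition matrix is $T_{pW}$.

Let $\mathcal P'_h$ be the closure of the image of $\mathcal P_h$ under $W$. These sets are compact and convex. A positive function on $\mathcal Y$ pulls back through $W$ to a member of $\mathcal B$. So the constants of $(\mathcal P_0',\mathcal P_1')$ satisfy $C'_\pm\le C_\pm$ and $\gamma'\le\gamma$.

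An adversary can imitate any stationary rule that takes its values in $\mathcal P'_h$. Given $\xi>0$, at step $n$ it uses a member of $\mathcal P_h$ whose image is within $\xi2^{-n}$ of the prescribed law in total variation. This changes the law of the entire state sequence by at most $\xi$. Hence $e_h$ is at least the long-run error under that rule. If the rule ignores the state, so does the imitation.

Below, Lemma 4 is applied to $(\mathcal P'_0,\mathcal P'_1)$.

**Visible state.** Given a ranking $\sigma$, let row $s$ of $(P^\sigma,Q^\sigma)$ be row $s$ of
$$\begin{cases}(T_{p^+},T_{q^+})&\text{if }\sigma(s)=1,\\ (T_{p^\circ},T_{q^\circ})&\text{if }1<\sigma(s)<S,\\ (T_{p^-},T_{q^-})&\text{if }\sigma(s)=S.\end{cases}$$
For $S=2$ the middle case does not occur, and Lemma 4(b) is not needed. Put
$$a_1=C'_+,\qquad a_2=\dots=a_{S-1}=a,\qquad b_2=\dots=b_{S-1}=b,\qquad b_S=C'_-.$$

Rank $1$ lies below every cut, and rank $S$ lies above every cut. So Lemma 4 gives (2), with $c_{ij}=a_i$ for $i\le j$ and $c_{ij}=b_i$ for $i>j$.

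The sequence $(a_i)$ is nondecreasing and $(b_i)$ is nonincreasing. Condition (3) therefore reads $L_{j+1}\le a_jb_{j+1}L_j$. Multiplying over $j$ gives
$$\frac{L_S}{L_1}\le C'_+C'_-(ab)^{S-2}\le C\gamma^{S-2}.$$
Lemma 5 now supplies a stationary state-dependent rule under each hypothesis, with error pair in $\mathcal R(C\gamma^{S-2})$. Hence $(e_0,e_1)\in\mathcal R(C\gamma^{S-2})$.

**Hidden state.** Take $(P^\sigma,Q^\sigma)=(T_{p^\circ},T_{q^\circ})$ for every $\sigma$, with $c_{ij}=a$ for $i\le j$ and $c_{ij}=b$ for $i>j$. Lemma 5 applies with $K=\gamma^{S-1}$. The resulting matrices are $T_{p^\circ}$ and $T_{q^\circ}$, which come from rules that ignore the state. Hence $(e_0,e_1)\in\mathcal R(\gamma^{S-1})$. ∎

## 5. Achievability in Theorems 1 and 2

We use the counter of Hellman and Cover [2], with the weighted transitions introduced in [1]. Take measurable $f,g:\mathcal X\to[0,1]$ with $f+g\le1$, and measurable $u,v:\mathcal X\to[\eta,1]$, where $0<\eta<1$. Let $0<\delta<1/2$. On input $x$, the counter moves as follows, and otherwise stays where it is.

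- From an *inner* state $1<s<S$, it moves up with probability $f(x)$ and down with probability $g(x)$.
- From state $1$, it moves up with probability $\delta u(x)$.
- From state $S$, it moves down with probability $\delta v(x)$.

Assume there are $\rho_0,\rho_1>0$ such that
$$pg\ge\max(\eta,\rho_0\,pf),\qquad qf\ge\max(\eta,\rho_1\,qg)\qquad\text{for all }p,q.\tag{7}$$
In the visible model, put
$$c_0=\frac{\inf_p pv}{\sup_p pu},\qquad c_1=\frac{\inf_q qu}{\sup_q qv}.$$
In the hidden model, assume in addition that $f,g\ge\eta$ pointwise, and put
$$c_0=\inf_p\frac{pv}{pu},\qquad c_1=\inf_q\frac{qu}{qv}.$$
In either model, put $A_h=c_h\rho_h^{S-2}$.

The authors of [1] suggested that a lazy machine might exploit a hidden state. The next proof shows that slowing the exits from the two end states is enough. The adversary's conditional law of the state then changes by only $O(\delta)$ per step, and a drift argument controls it.

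**Proposition 6.** In either model, for every $\xi>0$ there are $\delta$ and $m$ such that, for every initial state, every adversary and every $n\ge m$,
$$\mathbb P_0[R_n\ne1]\le\frac1{1+A_0}+\xi,\qquad \mathbb P_1[R_n\ne S]\le\frac1{1+A_1}+\xi.$$

*Proof.* We prove the first bound for all sufficiently small $\delta$. The second follows by reversing the order of the states.

Let $\mathcal G_n$ be the trivial $\sigma$-field in the visible model, and the $\sigma$-field generated by $X_1,\dots,X_n$ in the hidden model. Put $\mu_n(s)=\mathbb P_0[R_n=s\mid\mathcal G_n]$. In the hidden model, the samples are independent of the machine's coins. So there $\mu_n$ is the law of the state when the counter is fed the fixed word $X_1\cdots X_n$.

**The inner states have small mass.** From an inner state, each step goes down with conditional probability at least $\eta$. In the visible model this follows from (7). In the hidden model it holds for every fixed input word, since $g\ge\eta$.

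A stay in the inner states therefore lasts $t$ further steps with probability at most $(1-\eta^S)^{\lfloor t/S\rfloor}$. A new stay begins at any given step with probability at most $\delta$. Summing over the starting time gives
$$\sum_{1<s<S}\mu_n(s)\le(1-\eta^S)^{\lfloor n/S\rfloor}+\delta S\eta^{-S}\le B\delta\qquad(n\ge n_0).\tag{8}$$
Here $B=1+S\eta^{-S}$, and $n_0$ depends only on $\delta,\eta,S$. In the hidden model, (8) holds on every sample path. From now on, $n\ge n_0$.

**A potential.** Define $\phi(1)=0$ and $\phi(s+1)-\phi(s)=d\rho_0^{s-1}$, where $d\in(0,1]$ is chosen so that $\phi(S)=1$. Put $Z_n=\sum_s\mu_n(s)\phi(s)$. By (8) and the bound $\delta$ on the exit probabilities of the end states,
$$\mu_n(S)\le Z_n\le\mu_n(S)+B\delta,\qquad |Z_{n+1}-Z_n|\le2B\delta.\tag{9}$$

If the state is $s$ and the next sample has law $p$, the expected change in $\phi$ is
$$\begin{cases}\delta d\,pu&\text{if }s=1,\\ d\rho_0^{s-2}(\rho_0\,pf-pg)\le0&\text{if }1<s<S,\\ -\delta d\rho_0^{S-2}\,pv&\text{if }s=S.\end{cases}$$
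It follows that
$$\mathbb E[Z_{n+1}-Z_n\mid\mathcal G_n]\le\delta d\,w_n\big(\mu_n(1)-A_0\mu_n(S)\big)\tag{10}$$
for some $w_n\ge\eta$. In the visible model, take $w_n=\sup_p pu$. In the hidden model, $p_{n+1}$ is $\mathcal G_n$-measurable, so the same law acts at both end states. There we take $w_n=p_{n+1}u$ and use $p_{n+1}v\ge c_0w_n$.

**The drift estimate.** Put $z=1/(1+A_0)+B\delta$. By (9),
$$\mu_n(1)-A_0\mu_n(S)\le1-(1+A_0)\mu_n(S)\le-(1+A_0)(Z_n-z).$$
So on the event $Z_n>z$, the drift in (10) is at most $-\delta d\eta(Z_n-z)$.

Let $V_n=(Z_n-z)_+^2$. The inequality $(y+t)_+^2\le(y_++t)^2$ and (9) give
$$\mathbb EV_{n+1}\le(1-2\delta d\eta)\,\mathbb EV_n+4B^2\delta^2.$$
Since $V_{n_0}\le1$, we get
$$\mathbb EV_n\le(1-2\delta d\eta)^{n-n_0}+\frac{2B^2\delta}{d\eta}.$$
Finally, by (8) and (9),
$$\mathbb P_0[R_n\ne1]\le\mathbb EZ_n+B\delta\le\frac1{1+A_0}+2B\delta+\sqrt{\mathbb EV_n}.$$
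The constants $B,d,\eta$ do not depend on $\delta$. Choose $\delta$ small and then $m$ large. ∎

**Completion of the proofs of Theorems 1 and 2.** Take any $f,g,u,v\in\mathcal B$, rescaled to be at most $1/2$. Put
$$\rho_0=\inf_p\frac{pg}{pf},\qquad \rho_1=\inf_q\frac{qf}{qg},$$
and let $\hat H(1)=0$ and $\hat H(S)=1$. The hypotheses of Proposition 6 hold for small $\eta$.

The supremum of $\rho_0\rho_1$ over $f,g$ is $\gamma$. The supremum of $c_0c_1$ over $u,v$ is $C$ in the visible model and $\gamma$ in the hidden model. So the supremum of $A_0A_1$ is $K=C\gamma^{S-2}$ or $K=\gamma^{S-1}$, respectively.

Scaling down $u$ or $v$ gives $A_0$ any prescribed positive value $A$ without changing $A_0A_1$. By Proposition 6, the achievable region therefore contains
$$\Big(\frac1{1+A},\ \frac1{1+K/A}\Big)\qquad\text{for every }A>0.$$
The points of $[0,1]^2$ that dominate these are dense in $\mathcal R(K)$. Together with Section 4, this proves both theorems. ∎

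## 6. Public coins: proof of Theorem 3

### Part (a)

The machine will postpone each random transition until it receives a coin that the adversary had not seen when choosing the sample.

If $\gamma=1$, guessing at random proves the claim. Otherwise, take $f',g'\in\mathcal B$ such that
$$\rho^2:=\inf_p\frac{pg'}{pf'}\cdot\inf_q\frac{qf'}{qg'}>1.$$
Rescale $g'$ so that both infima equal $\rho$.

**A counter with few distinct rows.** Put $w=\min(f',g')$. For all $p$ and $q$,
$$p(g'-w)-\rho\,p(f'-w)\ge(\rho-1)\min w>0,$$
$$q(f'-w)-\rho\,q(g'-w)\ge(\rho-1)\min w>0.$$
Thus the nonnegative functions $f'-w$ and $g'-w$ are both nonzero. Their supports are disjoint. Divide each by its maximum to obtain $f$ and $g$.

Then $f+g\le1$, and (7) holds for some $\eta>0$ and some $\rho_0,\rho_1$ with $\rho_0\rho_1=\rho^2$. Moreover, there are distinct letters $x_+,x_-$ with $f(x_+)=g(x_-)=1$.

Choose constant functions $u,v$ so that $A_0=A_1=\rho^{S-2}$, decreasing $\eta$ if necessary. Fix $\xi>0$, and take $\delta$ and $m$ from Proposition 6 for the visible model.

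Let $\mathcal D$ be the set of distinct rows $\pi(\cdot\mid s,x)$ of this counter. Each end state contributes one row, and these two rows differ because $\delta<1/2$. At inner states, the letters $x_\pm$ give point masses, of which there are at most $S$. Hence
$$|\mathcal D|\le2+S+(k-2)(S-2)\le(k-1)S+2.$$

**The new machine.** Its state is a stored row in $\mathcal D$. Its coin is an independent pair $(J_n,\zeta_n)$, where $J_n$ is Bernoulli$(\theta)$ and $\zeta_n$ is uniform on $[0,1]$.

If $J_n=0$, nothing changes. If $J_n=1$, we call time $n$ *active*. The machine then uses $\zeta_n$ to draw a counter state $s$ from the stored row, and stores the row $\pi(\cdot\mid s,X_n)$. It outputs $0$ exactly when it holds the row of counter state $1$.

Fix $n$ and condition on the whole sequence $(J_i)$. Suppose that the last $m+1$ active times $t_0<\dots<t_m\le n$ exist, and that their consecutive gaps are all at least $N$. The gaps are geometric, so this event fails with probability at most $mN\theta+o(1)$ as $n\to\infty$.

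Let $s_i$ be the counter state drawn at time $t_i$. It is determined by
$$\mathcal H_i=(X_1,\dots,X_{t_i-1};\ \zeta_1,\dots,\zeta_{t_i+N-1}).$$
Given $\mathcal H_i$, the law of $X_{t_i}$ belongs to $\mathcal P_h$. Since $t_{i+1}\ge t_i+N$, the coin $\zeta_{t_{i+1}}$ is independent of $(\mathcal H_i,X_{t_i})$. So, given these, $s_{i+1}$ has law $\pi(\cdot\mid s_i,X_{t_i})$.

Thus $s_0,\dots,s_m$ is a run of the counter against a visible-state adversary. The extra information in $\mathcal H_i$ can be averaged out, because $\mathcal P_h$ is closed and convex.

The output at time $n$ is correct if $s_m=1$ under hypothesis $0$, or if $s_m=S$ under hypothesis $1$. By Proposition 6, both long-run errors are at most
$$\frac1{1+\rho^{S-2}}+\xi+mN\theta.$$
Let $\theta\to0$, then $\xi\to0$, and then $\rho^2\to\gamma$. This proves the error bound.

The bounds on the exponents follow because $\mathrm{err}_N(S)$ is nonincreasing in $S$ and is at least $\mathrm{err}_{\rm vis}(S)$. ∎

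### Part (b)

Let $\mathcal X=[k]$ and $M>k$. Let $p(x)$ be proportional to $(2M)^{-x}$. For $x<y$, obtain $q^{xy}$ from $p$ by moving mass $Mp(y)$ from letter $x$ to letter $y$. Since $Mp(y)\le p(x)/2$, this is a probability vector, and
$$q^{xy}\le(M+1)p,\qquad p\le2q^{xy}.\tag{11}$$
Let $\mathcal P_0=\{p\}$, and let $\mathcal P_1$ be the convex hull of the $q^{xy}$.

For $f=1/p$, we have $pf=k$ and $q^{xy}f\ge k+M-\frac12\ge M+1$. Taking $g=1$ in the definition of $\gamma$, and using (11) for the upper bound, gives
$$1<\frac{M+1}k\le\gamma\le2(M+1).\tag{12}$$

It suffices to treat $N=1$. Fix a machine $T$ with $S$ states. Given a ranking $\sigma$, a state $s$ and the current coin $\omega$, label each letter $x$ by the change in rank
$$\sigma(T(s,x,\omega))-\sigma(s),$$
truncated to the interval $[0,k-2]$. There are $k$ letters and only $k-1$ labels, so some two letters $x<y$ share a label.

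Under hypothesis $1$, use $q^{xy}$ for the first such pair. The label then has the same law under $q^{xy}$ as under $p$. Let $P^\sigma$ and $Q^\sigma$ be the resulting transition matrices under the two hypotheses, averaged over $\omega$.

Let $i=\sigma(s)$. If $j-k+3\le i\le j$, the label determines whether the next state has rank greater than $j$. For such $i$ and $j$, therefore, $Q^\sigma(s,U_j^\sigma)=P^\sigma(s,U_j^\sigma)$. Together with (11), this gives (2) with
$$c_{ij}=\begin{cases}M+1&\text{if }i\le j-k+2,\\ 1&\text{if }j-k+3\le i\le j,\\ 2&\text{if }i>j.\end{cases}$$
Condition (3) implies
$$L_{j+1}\le2\max\{L_j,\ (M+1)L_{j-k+2}\},$$
where the second term is omitted if its index is less than $1$.

Put $\tau=2(M+1)^{1/(k-1)}$. Since $\tau\ge2$ and $\tau^{k-1}\ge2(M+1)$, induction gives $L_j\le\tau^{j-1}L_1$. So Lemma 5 applies with $K=\tau^{S-1}$.

An adversary who sees the state and the current coin can realize the matrices that the lemma supplies. Hence
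$$\mathrm{err}_1(S)\ge\frac1{1+\sqrt{\tau^{S-1}}}.$$
By (12),
$$\frac{\overline\Gamma_1}{\Gamma}\le\frac{\log2+\frac1{k-1}\log(M+1)}{\log(M+1)-\log k}.$$
The right side tends to $1/(k-1)$ as $M\to\infty$. ∎

## 7. Consequences

**When hiding the state helps.** Consider the finite case with $\gamma<\infty$. By Theorems 1 and 2, the visible and hidden errors agree for one $S\ge2$ if and only if $C=\gamma$, and then they agree for all $S$.

This happens exactly when a single pair $(p,q)$ satisfies both $q\le C_+p$ and $p\le C_-q$. Such a pair gives $\gamma\le C$, and Lemma 4(b) always gives $C\le\gamma$. Conversely, $C=\gamma$ forces $a=C_+$ and $b=C_-$ in Lemma 4(b).

**The example of [1].** The three-letter example in [1, Section VI-A] has $C=3$ and $\gamma=4$. Its exact values are
$$\mathrm{err}_{\rm vis}(S)=\frac1{1+\sqrt3\cdot2^{S-2}},\qquad \mathrm{err}_{\rm hid}(S)=\frac1{1+2^{S-1}}.$$

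**The gap in (1) is unbounded.** Start from
$$\mathcal P_0=\operatorname{conv}\{(\tfrac12,\tfrac12,0,0),(0,0,1,0)\},\qquad \mathcal P_1=\operatorname{conv}\{(1,0,0,0),(0,0,\tfrac12,\tfrac12)\}.$$
Mix every member with the uniform law, giving the uniform law weight $t>0$. Then $\gamma<\infty$. The first vertices of the two sets show that $C_+\le2$, and the second vertices show that $C_-\le2$.

At $t=0$, no $p$ and $q$ have the same support. Lemma 4(b) and compactness therefore give $\gamma\to\infty$ as $t\to0$. For every $S\ge2$,
$$\frac{\mathrm{err}_{\rm vis}(S)}{\mathrm{err}_{\rm hid}(S)}\ge\frac{\sqrt\gamma}3.$$
So Theorem 1 can improve the lower bound of [1] by an arbitrarily large factor, already on four letters.

**What remains open.** Theorem 3(b) shows that, for $k\ge3$, revealing all coins in advance can strictly reduce the exponent. This separates models (ii) and (iii) of [1]. We do not determine whether the bound $\Gamma/(k-1)$ in Theorem 3(a) remains valid for $N=\infty$.

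## References

[1] M. A. Managoli and V. M. Prabhakaran, "Memory constrained adversarial hypothesis testing," arXiv:2605.12063, 2026.

[2] M. E. Hellman and T. M. Cover, "Learning with finite memory," *Annals of Mathematical Statistics* 41 (1970), 765–782.

[3] S. Kakutani, "A generalization of Brouwer's fixed point theorem," *Duke Mathematical Journal* 8 (1941), 457–459.

[4] D. Blackwell, "Discrete dynamic programming," *Annals of Mathematical Statistics* 33 (1962), 719–726.

[5] M. L. Puterman, *Markov Decision Processes: Discrete Stochastic Dynamic Programming*, Wiley, 1994.
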